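# Learning quantum graph states: adaptive product measurements and a noise threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many copies of an unknown $n$-qubit graph state with a $d$-regular graph are needed to identify it with error probability $\epsilon$. Ouyang and Tomamichel used $O(d^2\log n+d\log(1/\epsilon))$ copies with product measurements. We reduce this to $O(d^2\log n+\log(1/\epsilon))$ by choosing the bases adaptively, and prove that nonadaptive Pauli measurements cannot do the same. We then close the exponential gap between the known bounds under depolarizing noise of fixed strength $p>0$, for large $d$ and constant $\epsilon$. Product measurements, adaptive or not, need $\Theta((1-4p/3)^{-2d}d^2\log n)$ copies. Joint measurements have a sharp threshold at the hashing bound $p_*\approx0.189$: learning almost every graph takes $\Theta(d\log n)$ copies below it and $\Theta((1-4p/3)^{-2d}d\log n)$ copies above it. For $p\le0.1$, two-qubit Bell measurements already achieve $O(d\log n)$.

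## I. Introduction

Tomography of a general $n$-qubit state takes exponentially many copies [1], but structured states can be much cheaper. Bell sampling identifies a stabilizer state from $O(n)$ copies [2], as do adaptive Clifford measurements on single copies [3]. For graph states of degree $d$, Montanaro and Shao lowered the cost of Bell sampling to $O(d\log n)$ [4].

These methods use entangling gates. Ouyang and Tomamichel [5] asked what is possible with product measurements, which treat each qubit separately. They learned $d$-regular graph states from
$$N=O\big(d^2\log n+d\log(1/\epsilon)\big)\tag{1}$$
copies, and showed that any measurement needs $\Omega(d\log n+\log(1/\epsilon))$. They left open whether $d^2$ is necessary and whether adaptivity helps.

De Francesco [6] proved that nonadaptive Pauli measurements need $\Omega(d^2\log n)$ noiseless copies when $d^3\log n\le n$. He also found an adaptive advantage on a bipartite subclass, for which a refinement is announced in [7]. Whether adaptivity helps on the class of all $d$-regular graphs remained open in [6].

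Much less is known about noise. For depolarizing noise of strength $p$ on each qubit, put
$$\lambda=1-4p/3,\qquad \delta=\lambda^{d+1}.$$
For fixed $p>0$, the upper bound in [5] exceeds (1) by a factor $\delta^{-2}\log(\epsilon^{-1}d\log n)$, which is exponential in $d$, while the converse stays at $\Omega(d\log n)$. Arunachalam, Bravyi, Dutt and Yoder [8] showed that this noise makes quadratic phase states hard to learn in the worst case, and treated small degrees by Bell sampling. Leitch, Tirukkovalluri and Ouyang [9] extended noisy parity tests to stabilizer codes. Li, Ye and Deng [10] obtained a noise-robust advantage for Bell measurements from a known code in unknown local bases. In our problem, the code itself is unknown.

Our first result improves (1), for every $d$-regular graph and with the same two measurement bases, to
$$N=O\big(d^2\log n+\log(1/\epsilon)\big)\tag{2}$$
(Theorem 2). Nonadaptive Pauli measurements need $\Omega(d\log(1/\epsilon))$ copies (Theorem 11). When $\log(1/\epsilon)\ge d^2\log n$, adaptivity therefore saves a factor of order $d$, and (2) is optimal even among joint measurements.

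Our other results determine the cost with noise. For fixed $p$, $\epsilon=1/3$ and $d_0(p)\le d\le\sqrt n$, they read as follows.

| Measurements | Graphs | Noise | Copies | Theorems |
|---|---|---|---|---|
| Product, adaptive or not | all | $0<p<3/4$ | $\Theta(\delta^{-2}d^2\log n)$ | 3, 13 |
| Bell | almost all | $p<p_B\approx0.1015$ | $\Theta(d\log n)$ | 9, 14 |
| Joint | almost all | $p<p_*\approx0.1893$ | $\Theta(d\log n)$ | 9, 14 |
| Joint | almost all | $p_*<p<3/4$ | $\Theta(\delta^{-2}d\log n)$ | 9, 14 |

The first row answers both questions of [5] at every fixed positive noise strength. The next two remove the exponential factor altogether. The reason is that a typical graph state can correct most of its own errors, so a whole candidate graph can be tested far more accurately than any single neighborhood.

## II. Preliminaries

Let $G_{n,d}$ be the set of $d$-regular graphs on $V=\{1,\dots,n\}$, where $2\le d\le\sqrt n$ and $nd$ is even. A graph $g$ has adjacency matrix $A$ over $\mathbb F_2$ and neighbor sets $N_g(v)$. We identify subsets of $V$ with vectors in $\mathbb F_2^n$, and write $\bar N(S)$ for $S$ together with its neighbors. The graph state $|g\rangle$ is stabilized by the operators $W_v=X_v\prod_{j\in N_g(v)}Z_j$.

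We label Pauli operators, up to phase, by $f=(f_X,f_Z)\in\mathbb F_2^{2n}$. The weight $|f|$ is the number of qubits in $\operatorname{supp}f$, and $\omega$ is the symplectic form. The stabilizer $W_x=\prod_{v\in x}W_v$ has label $\Gamma x=(x,Ax)$ and weight $w(x)=|\Gamma x|$. The syndrome map $\sigma(f)=f_Z+Af_X$ has kernel $\{\Gamma x\}$. For a syndrome $y$, set
$$\|y\|=\min\{|f|:\sigma(f)=y\}.$$

Each copy suffers a Pauli error $E$. Independently on each qubit, $E$ equals $X$, $Y$ or $Z$ with probability $p/3$ each, where $0\le p<3/4$ is known. The learner thus receives
$$\rho_g=2^{-n}\sum_x\lambda^{w(x)}W_x.\tag{3}$$
Measuring every $W_v$ gives $s=\sigma(E)$. Its distribution $P_p$ is the spectrum of $\rho_g$, and $\mathbb E(-1)^{x\cdot s}=\lambda^{w(x)}$.

A *product measurement* is a tensor product of arbitrary single-qubit POVMs on one copy. An *adaptive* learner chooses it using the outcomes from earlier copies. A *joint measurement* is any POVM on all copies.

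We use $\log$ for the natural logarithm, $D$ for relative entropy in nats, and $H$ for the binary entropy in bits. Put $h(p)=H(p)+p\log_23$. The hashing bound [11] is the solution $p_*<0.19$ of $h(p_*)=1$. We define $p_B<3/4$ by $(1-4p_B/3)^2=1-4p_*/3$.

"Large $d$" means $d\ge d_0(p)$, which also makes $n\ge d^2$ large. Constants $c>0$ depend only on $p$ and may change between lines. "Almost all" means all but a fraction $O(n^{-1/2})$.

## III. Learning without noise

### A. Algorithm

As in [5], we keep a list $\mathcal S_v$ of candidate neighbor sets for each vertex and shorten it by parity tests. Our change is to stop the random tests early and finish the remaining vertices one at a time.

**Function** Test$(U)$

1. On a fresh copy, measure $X$ on $U$ and $Z$ elsewhere.
2. For each $v\in U$ and each $\alpha\in\mathcal S_v$ disjoint from $U$, delete $\alpha$ if the outcomes on $\{v\}\cup\alpha$ have odd parity.

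**Function** AdaptiveLearn$(m)$

**Input:** A positive integer $m$. **Output:** Lists $\mathcal S_1,\dots,\mathcal S_n$.

1. Let $\mathcal S_v$ consist of all $d$-subsets of $V\setminus\{v\}$.
2. Repeat $m$ times: put each vertex in $U$ independently with probability $1/(6d)$, and run Test$(U)$.
3. Repeat $m$ times: if some $v$ has $|\mathcal S_v|>1$, run Test$(\{v\})$ for the least such $v$.

### B. Analysis

The set $N_g(v)$ is never deleted, so the algorithm succeeds when every list is a singleton. Call $v$ *unresolved* while $|\mathcal S_v|>1$. A random test makes progress on a given vertex with probability only of order $1/d$, but on one of $d$ given vertices with constant probability.

**Lemma 1.** The probability that at least $d$ vertices are unresolved after step 2 is at most $n^{d(d+1)}e^{-m/24}$.

*Proof.* Fix distinct $v_1,\dots,v_d$ and wrong candidates $\alpha_1,\dots,\alpha_d$. For each $i$, consider the event that $U$ contains $v_i$ and avoids $\alpha_i$, $N_g(v_i)$ and the other $v_j$. These $d$ events are disjoint, and each has probability at least $\frac1{6d}(1-\frac{3d}{6d})=\frac1{12d}$.

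On the $i$th event, the parity tested for $\alpha_i$ equals the parity of the $Z$ outcomes on the nonempty set $\alpha_i\triangle N_g(v_i)$. This is a fair bit. Hence each test deletes some $\alpha_i$ with probability at least $1/24$. A union bound over at most $n^{d(d+1)}$ choices finishes the proof. ∎

**Theorem 2.** Let $p=0$ and $m=\lceil24d(d+1)\log n+24\log(2/\epsilon)\rceil$. For every $g\in G_{n,d}$, AdaptiveLearn uses at most $2m$ copies and identifies $g$ with probability at least $1-\epsilon$.

*Proof.* By Lemma 1, fewer than $d$ vertices enter step 3 unresolved, except with probability $\epsilon/2$. Let $T$ be the number of tests needed to resolve one of them. Each test deletes each of its wrong candidates with probability $1/2$. Conditionally on the past, we therefore have $\Pr[T>t]\le n^d2^{-t}$, and so $\mathbb E\,2^{T/2}\le6n^d$. By Markov's inequality, the total number of tests needed exceeds $m$ with probability at most $(6n^d)^d2^{-m/2}\le\epsilon/2$. ∎

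## IV. Learning with noise

### A. Product measurements

Averaging the parities in place of the majority votes of [5] removes the extra logarithm from their bound.

**Theorem 3.** Nonadaptive $X$ and $Z$ measurements identify every $g\in G_{n,d}$ with probability at least $1-\epsilon$ from $N=\lceil30(d+1)\delta^{-2}\log(2n^{d+1}/\epsilon)\rceil$ copies of $\rho_g$.

*Proof.* Measure each qubit independently in $X$ with probability $1/(d+1)$, and otherwise in $Z$. Give $(v,\alpha)$ the observed value of $X_v\prod_{j\in\alpha}Z_j$ as its score if the bases match, and score zero otherwise. The bases match with probability $q\ge1/(e(d+1))$.

By (3), the score has mean $q\delta$ if $\alpha=N_g(v)$ and mean zero otherwise. Its second moment is $q$. By Bernstein's inequality, its average deviates from its mean by $q\delta/2$ or more with probability at most $2e^{-Nq\delta^2/11}$. Output the best candidate for each $v$, and take a union bound over at most $n^{d+1}$ pairs. ∎

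### B. Stabilizers of a typical graph

Let $G^\circ_{n,d}$ consist of the graphs in $G_{n,d}$ that join every two vertices at cyclic distance at most $\lfloor d/20\rfloor$ modulo $n$. Their independent sets have size at most $20n/d$. From now on, $\mathcal G$ is either $G_{n,d}$ or $G^\circ_{n,d}$.

For uniform $g\in\mathcal G$, the edges that are not prescribed form a regular graph of degree $d_1\ge0.9d$. We generate it by giving each vertex $d_1$ half-edges and pairing them uniformly, conditioned on creating no loop, repeated edge or prescribed edge. McKay's enumeration with forbidden edges [12] shows that, for $d\le\sqrt n$, this event has probability $e^{-O(d^2)}\ge e^{-C_0n}$, with $C_0$ absolute. Thus $|\mathcal G|\ge e^{-C_0n}(nd_1-1)!!/(d_1!)^n$, and for large $d$,
$$\log|\mathcal G|\ge\tfrac15nd\log n.\tag{4}$$

The first lemma says that generators cancel very little in a stabilizer of small weight.

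**Lemma 4.** There is an absolute $\tau>0$ such that, for large $d$ and almost all $g\in\mathcal G$,
$$w(x)<\tau n\quad\Longrightarrow\quad w(x)\ge0.7d|x|.\tag{5}$$

*Proof.* Take $\tau<2^{-15}$. As $w(x)\ge|x|$, we may fix $x$ of size $1\le k<\tau n$. Put $m=\min(d_1k,\lfloor2^{-14}n\rfloor)\ge k$. Reveal the partners of the half-edges at $x$ one at a time.

Given the past, a half-edge at $u$ is paired into a specified vertex $j$ with probability at most $2/n$. To see this, switch its edge $uj$ and an unrevealed oriented edge $ab$ to $ua$ and $jb$. At least $nd_1(1-2\tau)-2(d+1)d_1\ge nd_1/2$ choices give a valid pairing, and each result arises in at most $d_1$ ways.

Let $O$ be the set of vertices outside $x$ with an odd number of prescribed or revealed neighbors in $x$. At the end, $w(x)=k+|O|$. Start counting when at most $m$ half-edges at $x$ first remain, so that at least $m-1$ remain. If $|O|\ge2m$ at that moment, then $w(x)\ge m$. Otherwise $|O\cup x|\le4m$ from then on, and each step lands in $O\cup x$ with probability at most $8m/n$.

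Such a step either removes a vertex from $O$ or uses two half-edges at $x$. Every other step adds a vertex to $O$. With $t$ steps of the first kind, we get $w(x)\ge m-2t$. Hence
$$\Pr[w(x)<0.8m]\le2^m(8m/n)^{m/10}=(2^{13}m/n)^{m/10}.$$

If $m=d_1k$, put $a_k=2^{13}d_1k/n\le1/2$. The union bound over sets of size $k$ is at most $(2^{13}ed\,a_k^{d_1/10-1})^k\le a_k^k$, and these terms sum to $O(d/n)$. For the other sizes it is at most $2^{H(\tau)n-\lfloor2^{-14}n\rfloor/10}$, which is exponentially small for small $\tau$. Finally, $0.8m\ge0.7dk$ in the first case and $0.8m\ge\tau n$ in the second. ∎

Call $x$ *light* if $w(x)<\tau n$, and *heavy* otherwise. We handle light sets by cluster counting, as in threshold proofs for sparse quantum codes [13]. Two vertices are *linked* if their distance in $g$ is at most two. The *clusters* of $x$ are its connected components under this relation. Distinct clusters $\kappa$ have disjoint sets $\bar N(\kappa)\supseteq\operatorname{supp}\Gamma\kappa$, so $w$ adds over clusters.

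A vertex lies in at most $(ed^2)^{j-1}$ connected sets of size $j$ [14]. Say that $x$ is *rooted* in $K$ if all its clusters meet $K$. For large $d$ and $0<z\le d^{-3}$,
$$\sum_{x\text{ rooted in }K}z^{|x|}\le\exp\Big(|K|\sum_{j\ge1}(ed^2)^{j-1}z^j\Big)\le e^{2z|K|}.\tag{6}$$

For heavy sets, we show that the stabilizer group behaves like a random linear code. A result in this spirit for classical sparse codes appears in [15]. The blocks of four in our proof extend a device of [6].

**Lemma 5.** Fix $\eta,K>0$, and let $d$ be large in terms of them. Let $\Psi$ be a fixed collection of at most $e^{Kn}$ nonnegative functions on $\mathbb F_2^{2n}$. For all but a fraction $e^{-n}$ of $g\in\mathcal G$, every $\psi\in\Psi$ satisfies
$$\sum_x\psi(\Gamma x)\le e^{\eta n}M_\psi,\qquad M_\psi=\max_f\psi(f)+2^{-n}\sum_f\psi(f).$$

*Proof.* The prescribed edges only permute the arguments of $\psi$, so let $A$ describe the random edges alone. For each fixed $t$ we prove that, under the unconditioned pairing,
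$$\mathbb E\Big(\sum_x\psi(x,Ax)\Big)^t\le e^nM_\psi^t.\tag{7}$$
Markov's inequality with $t\ge(K+C_0+2)/\eta$ then gives the lemma.

Take $\zeta>0$ small in terms of $t$. Call a vector *near* a list of at most $t$ vectors if it is within Hamming distance $\zeta n$ of the span of that list and the all-ones vector. At most $J=2^{t+1+H(\zeta)n}$ vectors are near a given list. Suppose that none of $x_1,\dots,x_m$, where $m\le t$, is near its predecessors. By Fourier inversion,
$$\Pr[Ax_i=y_i\ \forall i]\le2^{-mn}\sum_{b_1,\dots,b_m}\big|\mathbb E(-1)^{\sum_ib_i^TAx_i}\big|.\tag{8}$$
Give vertex $v$ the type $((x_i)_v,(b_i)_v)_{i\le m}\in\mathbb F_2^{2m}$. An edge between types $a$ and $a'$ contributes $\omega(a,a')$ to the exponent. Call a type *popular* if at least $\gamma n$ vertices have it, where $\gamma=\zeta4^{-t}$. At most $\zeta n$ vertices have other types.

Suppose first that $\omega(a+a',a+a'')=1$ for some popular $a,a',a''$. Generate the pairing by drawing blocks of four half-edges and pairing uniformly within each block, with possibly one pair left over. For a block of types $a,a,a',a''$, the average sign has modulus $1/3$. Each of the first $\lfloor\gamma nd_1/8\rfloor$ blocks has these types with conditional probability at least $(\gamma/2)^4$. The term in (8) is thus at most
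$$\big(1-\tfrac23(\gamma/2)^4\big)^{\lfloor\gamma nd_1/8\rfloor}\le2^{-tn}.$$
All such terms sum to at most one.

Otherwise the popular types lie in a coset of an isotropic subspace, whose dimension is at most $m$. This subspace projects onto the $m$ coordinates given by the $x_i$. If it did not, a nonzero combination of the $x_i$ would be constant outside at most $\zeta n$ vertices, contrary to our assumption. On popular types, the $b$ coordinates are therefore affine functions of the $x$ coordinates. So each $b_i$ is near $x_1,\dots,x_m$, and there are at most $J^t$ such terms. Thus (8) is at most $2^{-mn}(1+J^t)$.

Now expand the power in (7). Scan each $t$-tuple, keeping a vector unless it is near those already kept. There are $2^t$ patterns of kept positions. Each discarded vector has at most $J$ values and contributes at most $\max\psi$. Applying our bound on (8) to the kept vectors bounds the moment by $2^tJ^t(1+J^t)M_\psi^t$. For small $\zeta$, this gives (7). ∎

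### C. Bell and joint measurements

We will see that a wrong graph has a syndrome distribution that is invariant under a subspace of shifts. The next three lemmas show that $P_p$ is far from every such distribution. We start with a single shift, and put
$$B(y)=\sum_s\sqrt{P_p(s)P_p(s+y)}.$$

**Lemma 6.** For $p<p_*$ there is $\theta\in(0,1)$ such that, for large $d$ and almost all $g\in\mathcal G$, we have $B(y)\le\theta^{\|y\|}$ for every $y$.

*Proof.* Choose $0<\xi\le\lambda\tau/4$ with $p+\xi<p_*$, and let
$$\psi(f)=\mathbf 1[|f|\ge\tau n/2]\,\Pr[|E+f|\le(p+\xi)n].$$
Since $\mathbb E|E+f|=pn+\lambda|f|$, Hoeffding's inequality gives $\max\psi\le e^{-2\xi^2n}$. It gives the same bound for $\Pr[|E|>(p+\xi)n]$. Also $\sum\psi\le2^{h(p+\xi)n}$, so $M_\psi\le e^{-cn}$. Apply Lemma 5 to the translates of $\psi$. For each $y$, it follows that with probability at least $1-e^{-cn}$ over $E$,
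$$\sigma(f')=y\ \text{ and }\ |E+f'|\le|E|\quad\Longrightarrow\quad|f'|<\tau n/2.\tag{9}$$

Let $y\ne0$, and choose $f$ with syndrome $y$ and weight $m=\|y\|$. Put $q=\Pr[\|s+y\|\le\|s\|]$, where $s=\sigma(E)$. In each pair $\{s,s+y\}$, at least one member satisfies this inequality. Cauchy–Schwarz therefore gives $B(y)\le2\sqrt q$.

Suppose that $\|s+y\|\le\|s\|$ and that (9) holds. Let $E'$ be a lightest error with syndrome $s+y$. Applying (9) to $E+E'$ gives $E+E'=f+\Gamma x$ with $x$ light. Write $x=x_1+x_2$, where $x_1$ collects the clusters meeting $K=\bar N(\operatorname{supp}f)$. The supports of $f+\Gamma x_1$ and $\Gamma x_2$ are disjoint, so
$$|E+f+\Gamma x_1|-|E|=|E'|-|E+\Gamma x_2|\le\|s+y\|-\|s\|\le0.$$
Let $\pi_k$ be the probability that adding a fixed label of weight $k$ does not increase $|E|$. We have shown that
$$q\le e^{-cn}+\sum_{x\text{ light, rooted in }K}\pi_{|f+\Gamma x|}.\tag{10}$$

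Each of the $k$ positions changes the weight by $1$, $0$ or $-1$, with probabilities $1-p$, $2p/3$ and $p/3$. As $p<0.19$, the Chernoff bound gives
$$\pi_k\le\big(2\sqrt{p(1-p)/3}+2p/3\big)^k\le\beta^k,\qquad\beta=0.58.$$
Together with $\pi_1=p$ and $\pi_2=p^2+2p(1-p)/3$, this shows that $\pi_k<0.2$ for all $k\ge1$.

In (10), $|f+\Gamma x|\ge\max(m,w(x)-m)\ge m/3+d|x|/5$ by (5). Using (6) with $z=\beta^{d/5}$, the terms with $x\ne0$ sum to at most
$$\beta^{m/3}(e^{2z(d+1)m}-1)\le0.01\beta^{m/4}.$$
Since $m\le n$, we obtain $q\le\min(0.22,3e^{-cm})$. Hence $B(y)\le\min(0.94,4e^{-cm})\le\theta^m$ for a suitable $\theta<1$. ∎

Next we show that few elements of a subspace are syndromes of small errors.

**Lemma 7.** Let $d$ be large and let $g$ satisfy (5). For $k<\tau n/4$, any $r$-dimensional subspace of $\mathbb F_2^n$ has at most $2^{r/2+Ck}$ elements with $\|y\|\le k$, where $C$ is absolute.

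*Proof.* Fix a lightest representative of every syndrome. Draw $y,y'$ independently and uniformly from the elements in question. The entropy of $y+y'$ is at most $r$ bits. It suffices to show that $O(k)$ further bits of entropy determine $y$.

Let $f,f',f''$ represent $y,y',y+y'$. Then $f+f'+f''=\Gamma x$ with $w(x)\le4k$, so $|x|\le6k/d$. Let $S$ and $S'$ be the sets of vertices within distance two of $\operatorname{supp}f$ and $\operatorname{supp}f'$, respectively.

We claim that $x$ is rooted in $\bar N(\operatorname{supp}f'')\cup(S\cap S')$. If a cluster $\kappa$ misses the first set, then $f+f'=\Gamma\kappa$ on $\bar N(\kappa)$. Neither $f$ nor $f'$ vanishes there, since adding $\Gamma\kappa$ would then make the other lighter. Their supports thus cover $\kappa$ and both meet $\bar N(\kappa)$. Since $\kappa$ is connected, it has a vertex within distance two of both. This proves the claim.

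Put $a_v=\Pr[v\in S]$, so that $\sum_va_v\le2d^2k$. The fixed set $K_0=\{v:a_v>d^{-4}\}$ has size at most $2d^6k$. Because $H(a^2)=O(a^{3/2})$, the random set $K_1=(S\cap S')\setminus K_0$ has entropy at most
$$\sum_{v\notin K_0}H(a_v^2)=O\Big(d^{-2}\sum_va_v\Big)=O(k).$$
Likewise, $H(a^2)=O(a)$ shows that $K_2=\operatorname{supp}f\cap\operatorname{supp}f'$ has entropy $O(k)$.

Given $y+y'$, $K_1$ and $K_2$, the set $x$ is rooted in a known set of size at most $3d^6k$. By (6) with $z=d^{-6}$, it has at most $d^{36k/d}e^{6k}=2^{O(k)}$ possible values. Knowing $x$ gives $f+f'$. Then $f$ is supported on the known set $\operatorname{supp}(f+f')\cup K_2$, of size at most $2k$. A further $4k$ bits determine $f$, and hence $y$. ∎

**Lemma 8.** For large $d$ and almost all $g\in\mathcal G$, the following holds. If a distribution $Q$ is invariant under shifts by a subspace $L$ of dimension $r\ge1$, then
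$$\sum_s\sqrt{P_p(s)Q(s)}\le\begin{cases}e^{-cr}&\text{if }0\le p<p_*,\\ e^{-\delta^2r/32}&\text{if }0<p<3/4.\end{cases}$$

*Proof.* By invariance, the sum equals $\sum_s\sqrt{Q(s)}\,\mathbb E_{y\in L}\sqrt{P_p(s+y)}$. By Cauchy–Schwarz, its square is at most $\mathbb E_{y\in L}B(y)$. For $p<p_*$, apply Lemma 6, and Lemma 7 with $k=c_1r$ and $c_1=\min(1/(4C),\tau/5)$. This gives
$$\mathbb E_{y\in L}B(y)\le\min\big((1+\theta)/2,\ 2^{-r/4}+\theta^{c_1r}\big),$$
which proves the first bound.

For the second, put $\chi_x=(-1)^{x\cdot s}$ and $t=\delta/4$. Let $\langle\cdot\rangle_S$ denote expectation under $P_p$ reweighted by $\prod_{u\in S}(1-t\chi_u)$ and normalized. The sign $\chi_u$ depends only on the errors in $\bar N(u)$. For $|x|\le2$, deleting the $O(d^2)$ factors within distance two of $x$ changes the density by a factor $1+O(td^2)$. The remaining factors are jointly independent of $\chi_x$. Hence $\langle\chi_x\rangle_S=\lambda^{w(x)}+O(td^2)$ for every $S$.

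Let $v\notin S$, and let $S'$ consist of the vertices of $S$ not linked to $v$. Expanding the other factors gives
$$\langle\chi_v\rangle_S=\frac{\delta-t\sum_{u\in S\setminus S'}\langle\chi_{\{u,v\}}\rangle_{S'}+O(t^2d^4)}{1+O(td^2)}\ge\frac\delta2$$
for large $d$, because $w(\{u,v\})\ge1.4d$ by (5).

Choose $r$ coordinates $R$ onto which $L$ projects bijectively, and put $\Phi=\prod_{v\in R}(1-t\chi_v)$. Inserting the factors one at a time gives $\mathbb E_{P_p}\Phi\le(1-\delta^2/8)^r$. These coordinates are uniform under $Q$, so $\mathbb E_Q\Phi^{-1}=(1-\delta^2/16)^{-r}$. By Cauchy–Schwarz, the required sum is at most $(\mathbb E_{P_p}\Phi\,\mathbb E_Q\Phi^{-1})^{1/2}\le e^{-\delta^2r/32}$. ∎

Our learner collects the same data as those of [2], [4], and decodes the whole graph at once.

**Function** BellLearn$(m)$

**Input:** A positive integer $m$. **Output:** A graph.

1. Repeat $m$ times: take two copies and, for every $j$, measure $X\otimes X$ and $Z\otimes Z$ on their $j$th qubits.
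2. Return a graph in $G_{n,d}$ that maximizes the likelihood of the outcomes.

**Theorem 9.** Fix $p$ and let $d$ be large. Almost all $g\in\mathcal G$ are identified with probability at least $1-\epsilon$

- (a) by BellLearn from $O(d\log n+\log(1/\epsilon))$ copies, if $p<p_B$;
- (b) by a joint measurement on $O(d\log n+\log(1/\epsilon))$ copies, if $p<p_*$;
- (c) by a joint measurement on $O(\delta^{-2}(d\log n+\log(1/\epsilon)))$ copies, if $0<p<3/4$.

*Proof.* Let $g$ satisfy Lemma 8. Let $g'\ne g$ be $d$-regular with adjacency matrix $A'$, and let $\Delta=A+A'$ have rank $r$. If the rows indexed by $R$ form a basis of its row space, symmetry gives $\Delta=\Delta_{VR}\Delta_{RR}^{-1}\Delta_{RV}$. These rows determine $g'$, so at most $n^{(d+1)r}$ graphs $g'$ give rank $r$.

For the stabilizers $W_x$ of $g$, equation (3) gives $\operatorname{Tr}(\rho_{g'}W_x)=0$ unless $\Delta x=0$. A distribution whose Fourier coefficients vanish outside $\ker\Delta$ is invariant under $L=(\ker\Delta)^\perp$, which has dimension $r$.

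For (a), record the $X\otimes X$ and $Z\otimes Z$ outcomes as bit strings $a$ and $b$. Then $s=a+Ab$ lists the values of the operators $W_v\otimes W_v$. On two copies of a state $\rho$, its Fourier coefficients are $(\operatorname{Tr}\rho W_x)^2$. Under $g'$, its distribution is $L$-invariant. Under $g$ it is $P_{p'}$, where $1-4p'/3=\lambda^2$ and so $p'<p_*$.

Apply Lemma 8 at $p'$. By data processing, the two distributions of $(a,b)$ have Bhattacharyya coefficient at most $e^{-cr}$. The maximum-likelihood error is therefore at most
$$\sum_{r\ge1}\big(n^{d+1}e^{-cm}\big)^r.\tag{11}$$
This is at most $\epsilon$ once $cm\ge(d+1)\log n+\log(2/\epsilon)$.

For (b) and (c), let $F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$. Measuring the $W_v$ cannot decrease $F$, so Lemma 8 bounds $F(\rho_g,\rho_{g'})$. Barnum and Knill [16] showed that states $\rho_i$ with prior $\mu$ can be discriminated with error at most $\sum_{i\ne j}\sqrt{\mu_i\mu_j}F(\rho_i,\rho_j)$. This is at most $\max_i\sum_{j\ne i}F(\rho_i,\rho_j)$ for every prior. By the minimax theorem, as in [17], one measurement attains the latter bound for every $i$.

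Apply this to $m$ copies of the states whose graphs satisfy Lemma 8. Since $F$ is multiplicative, we recover (11), with $\delta^2/32$ in place of $c$ in case (c). ∎

**Remark 10.** For $p>0$, some graphs must be excluded in (a) and (b). Take four blocks of $d$ vertices and pair them into two copies of $K_{d,d}$ in two different ways, keeping the rest of the graph fixed. The noise replaces each qubit by $I/2$ with probability $1-\lambda$. Except with probability $4\lambda^d$, every block loses a qubit. In both graphs, the surviving stabilizers on the blocks are then exactly the products of $X$ on retained qubits that meet each block evenly. The two noisy states thus have trace distance at most $4\lambda^d$, and distinguishing them takes $\Omega(\lambda^{-d})$ copies.

## V. Converse bounds

### A. Nonadaptive measurements without noise

We first show that Theorem 2 requires adaptivity.

**Theorem 11.** Let $p=0$ and let $d$ be large. A possibly randomized learner that uses nonadaptive single-qubit Pauli measurements, and has error at most $\epsilon$ on every $g\in G_{n,d}$, needs $N\ge\frac d{64}(\log_4(1/\epsilon)-1)$.

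*Proof.* Put $k=\lfloor(d-1)/2\rfloor$. Start with the edges $12$ and $34$. Join each $a\in\{1,2,3,4\}$ to its own new sets $I_a$ and $T_a$, each of size $k$. For $\{a,b\}=\{1,3\}$ and $\{2,4\}$, join all of $I_a\cup I_b$ to $d-1$ new vertices. Also make $T_a\cup T_b$ a clique and join all of it to $d-2k$ new vertices.

The vertices of $I_a$ and $T_a$ now have degree $d$, and the others lack at most two edges each. Send the missing edges to distinct unused vertices. The degrees still required outside the construction are $d-1$ or $d$ and have even sum, so a simple graph realizes them. This gives $g\in G_{n,d}$.

Obtain $g'$ by replacing $12,34$ with $23,41$. Then
$$|g'\rangle=\tfrac12(I+Z_1Z_3+Z_2Z_4-Z_1Z_2Z_3Z_4)|g\rangle,\tag{12}$$
so $\langle g|g'\rangle=1/2$. Call a choice of bases *blind* if both states give the same outcome distribution. It is blind if qubits $1,\dots,4$ are all measured in $Z$.

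It is also blind if every $I_a$ contains a qubit measured in $X$. For $i\in I_1$ and $j\in I_3$, the stabilizer $W_iW_j$ gives $Z_1Z_3|g\rangle=X_iX_j|g\rangle$, and similarly for $Z_2Z_4$. The operator in (12) can thus be replaced by a unitary that is diagonal in the measured basis. The same holds if every $T_a$ contains a qubit measured in $Y$, since there $W_iW_j=Y_iY_jZ_1Z_3$.

Relabel both graphs by one uniform permutation. A given vertex is measured in $X$ while a given disjoint $k$-set contains no $X$ with probability at most $1/(k+1)$, by symmetry. The same holds for $Y$. So a fixed choice of bases fails to be blind with probability at most $32/(k+1)\le64/d$.

If $M$ choices are not blind, the two transcript distributions have Bhattacharyya coefficient at least $2^{-M}$. The average error between $g$ and $g'$ is then at least $4^{-M-1}$. Jensen's inequality gives $\epsilon\ge4^{-64N/d-1}$. ∎

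### B. Product measurements with noise

Suppose that a learner succeeds with probability $2/3$ on each of at least half the graphs in $\mathcal G$. Discard the exceptional graphs of our lemmas and choose $g$ uniformly from the rest of this half. By (4) and Fano's inequality,
$$I(g;\text{outcomes})\ge\tfrac18nd\log n.\tag{13}$$
We also use that, for fixed $0<p<3/4$ and large $d$,
$$\sum_{j\ge2}(3ed^2)^j\lambda^{1.4d\lceil2j/3\rceil}=O(d^6\lambda^{2.8d})\le\delta^2/d.\tag{14}$$
The next lemma bounds the information in one copy in terms of the independence number $\operatorname{ind}(g)$.

**Lemma 12.** Fix $0<p<3/4$ and let $d$ be large. For almost all $g\in\mathcal G$, every product measurement satisfies
$$D(\mu_g\|\mu)\le\delta^2\big(\operatorname{ind}(g)+2n/d\big),$$
where $\mu_g$ and $\mu$ are its outcome distributions on $\rho_g$ and $I/2^n$.

*Proof.* We may refine the POVMs to rank one. Outcomes on qubit $j$ are then unit Bloch vectors $(r_j^X,r_j^Y,r_j^Z)$, which under $\mu$ are independent and have mean zero. With $r_j^I=1$, equation (3) gives the density
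$$\Lambda=\frac{d\mu_g}{d\mu}=\sum_x\pm\lambda^{w(x)}\prod_jr_j^{(\Gamma x)_j}.$$
Put $\nu_j(a)=(\mathbb E_\mu(r_j^a)^2)^{1/2}$ and $\nu(f)=\prod_j\nu_j(f_j)$, so that $\sum_{a\ne I}\nu_j(a)^2=1$. Terms with different supports are orthogonal. Jensen's inequality and Cauchy–Schwarz give
$$e^{D(\mu_g\|\mu)}\le\mathbb E_\mu\Lambda^2\le\sum_{\operatorname{supp}\Gamma x=\operatorname{supp}\Gamma x'}\lambda^{2w(x)}\nu(\Gamma x)\nu(\Gamma x').\tag{15}$$

*Light terms.* Each term factorizes over the clusters of $x\cup x'$, and the supports agree within each cluster. A singleton cluster $\{v\}$ lies in both $x$ and $x'$, and has factor $\delta^2\nu(\Gamma\{v\})^2$.

Label each vertex $j$ independently by $a\in\{X,Y,Z\}$ with probability $\nu_j(a)^2$. Then $\sum_v\nu(\Gamma\{v\})^2$ is the expected number of $X$ vertices whose neighbors are all labelled $Z$. Such vertices form an independent set, so this sum is at most $\operatorname{ind}(g)$.

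A cluster of size $j\ge2$ carries at most $3^j$ pairs. Within it, one of $x$, $x'$ and $x+x'$ has size at least $\lceil2j/3\rceil$, and all three stabilizers are supported in the common support. By (5), its factor is at most $\lambda^{1.4d\lceil2j/3\rceil}$. Using (14), the light terms total at most $\exp(\delta^2(\operatorname{ind}(g)+n/d))$.

*Heavy terms.* Choose $1<b<4/3$ with $b\lambda^2<1$. Round every $\nu_j(a)$ up to a fixed finite grid in $[0,1]$, fine enough that $\sum_{a\ne I}\nu_j(a)^2\le b$. Then $\sum_{a\ne I}\nu_j(a)\le\sqrt{3b}$. There are $e^{O(n)}$ rounded arrays, so Lemma 5 covers all of them at once.

At the cost of a factor two, assume $\nu(\Gamma x')\le\nu(\Gamma x)$. For every label $f_0$, apply Lemma 5 to $\nu$ restricted to labels $f$ with $\operatorname{supp}f=\operatorname{supp}f_0$ and $\nu(f)\le\nu(f_0)$. This bounds the sum over $x'$. The heavy terms therefore total at most $2e^{\eta n}\sum_x\psi(\Gamma x)$, where
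$$\psi(f)=\mathbf 1[|f|\ge\tau n]\,\lambda^{2|f|}\nu(f)\big(\nu(f)+2^{-n}(3b)^{|f|/2}\big).$$
Here
$$M_\psi\le\lambda^{2\tau n}+\Big(\frac{3b}4\Big)^{n/2}+\Big(\frac{1+b\lambda^2}2\Big)^n+\Big(\frac{1+3b\lambda^2}4\Big)^n.$$
All four terms are exponentially small. A second use of Lemma 5, with small $\eta$, bounds the heavy terms by $e^{-cn}$. Since $n\ge d^2$, this is at most $n\delta^2/d$. Taking logarithms in (15) finishes the proof. ∎

**Theorem 13.** Fix $0<p<3/4$ and let $d$ be large. An adaptive product-measurement learner that succeeds with probability $2/3$ on every $g\in G_{n,d}$ needs
$$N\ge\frac{d^2\log n}{200\,\delta^2}.$$
Even success on half of $G_{n,d}$ requires $N\ge d\log n/(8\delta^2)$.

*Proof.* Given the earlier outcomes and the learner's randomness, the next measurement and its reference distribution $\mu$ are fixed. The conditional information in the next outcome is at most $\max_gD(\mu_g\|\mu)$, taken over the retained graphs. By Lemma 12, this is at most $22n\delta^2/d$ for $\mathcal G=G^\circ_{n,d}$. For $\mathcal G=G_{n,d}$ it is at most $n\delta^2$, since $\operatorname{ind}(g)\le n/2$. Apply the chain rule and (13). ∎

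### C. Joint measurements

Finally, we show that the threshold in Theorem 9(b) is exact.

**Theorem 14.** Fix $p$ and let $d$ be large. Any measurement that succeeds with probability $2/3$ on half of $\mathcal G$ needs $N\ge d\log n/8$. If $p_*<p<3/4$, it needs $N\ge d\log n/(24\delta^2)$.

*Proof.* Let $\mathsf U$ be uniform on $\mathbb F_2^n$. The entropy of $\rho_g$ is $n\log2-D(P_p\|\mathsf U)$. By Holevo's bound, the information in $N$ copies is at most $N\max_gD(P_p\|\mathsf U)\le Nn$. With (13), this proves the first claim. For the second, it suffices to show that $D(P_p\|\mathsf U)\le3n\delta^2$ for almost all $g$.

Put $\xi=(h(p)-1)/2>0$. By Hoeffding's inequality, except with probability $e^{-cn}$, the error takes a value of probability at most $2^{-(1+\xi)n}$. Let $\tilde E$ be the error conditioned on this event, and let $\tilde P$ be its syndrome distribution. Set
$$\phi(f)=\mathbb E(-1)^{\omega(\tilde E,f)}=\lambda^{|f|}+O(e^{-cn}).$$
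Convexity and Parseval's identity give
$$D(P_p\|\mathsf U)\le ne^{-cn}+D(\tilde P\|\mathsf U)\le ne^{-cn}+\log\sum_x\phi(\Gamma x)^2.$$

Parseval's identity also gives $2^{-n}\sum_f\phi(f)^2\le2^{1-\xi n}$. Lemma 5, applied to $\phi(f)^2\mathbf 1[|f|\ge\tau n]$, therefore bounds the heavy terms by $e^{-cn}$.

By (5), there are at most $2^{H(1/d)n}$ light sets. For large $d$, replacing $\phi(\Gamma x)$ by $\lambda^{w(x)}$ on all of them changes the sum by an exponentially small amount. Factorizing over clusters and using (5) and (14),
$$\sum_{x\text{ light}}\lambda^{2w(x)}\le\exp(n\delta^2+n\delta^2/d).$$
Since $n\ge d^2$, the error terms total at most $n\delta^2$, and the claim follows. ∎

## VI. Discussions

Under fixed noise, product measurements pay exponentially in the degree. For typical graphs, joint measurements avoid this cost below the hashing bound and cannot avoid it above.

Several questions remain. At $p=0$ and constant $\epsilon$, Theorem 2 does not lower the term $d^2\log n$, and Theorem 13 does not apply because $d_0(p)$ grows as $p\to0$. Our converse allows adaptivity between copies, but not feed-forward between the qubits of one copy. We have not determined the cost at $p=p_*$, or whether measurements on a bounded number of copies can reach that threshold. Lastly, we have counted only copies, and our decoders use exhaustive search. It would be useful to know how much of the advantage in Theorem 9 survives with efficient decoding.
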